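\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cp{\mathbb{C}P^2}
\def\cpb{\overline{\mathbb{C}P^2}}
\def\wt{\widetilde}

\begin{document}

\title{Sections of elliptic fibrations from a covering of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korkmaz and Ozbagci wrote the boundary multitwist of a torus with
$k\leq 9$ holes as a product of twelve right-handed Dehn twists. We
obtain such a relation in one step, by lifting the one-holed torus
relation to a nine-fold covering. All twelve curves are straight
lines on a flat torus. The relation defines a Lefschetz pencil on
$\cp\#(9-k)\cpb$, and its $n$-th power displays $k$ disjoint sections
in a Kirby diagram of the elliptic surface $E(n)$.
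\end{abstract}

\maketitle

\section{Introduction}

A generic pencil of plane cubics has nine base points and twelve
singular members. Blowing up the base points turns it into the
elliptic fibration $E(1)=\cp\#9\cpb\to S^2$, and the exceptional
curves become nine disjoint sections. Korkmaz and Ozbagci \cite{ko}
found a counterpart of this picture in the mapping class group of the
nine-holed torus. The purpose of this note is to give a short proof
of their result.

We write $\Gamma_{1,k}$ for the mapping class group of a torus with
$k\geq1$ holes, where maps and isotopies fix the boundary pointwise,
and $\Gamma_1^k$ for that of a torus with $k$ fixed marked points.
Let $\d_1,\ldots,\d_k$ be the right-handed twists along curves
parallel to the boundary components. A relation
$$t_1\cdots t_m=\d_1^n\cdots\d_k^n \quad\text{in }\Gamma_{1,k},$$
in which the $t_i$ are right-handed twists along nonseparating curves,
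defines an elliptic Lefschetz fibration over $S^2$ with $m$ singular
fibers and $k$ disjoint sections of self-intersection $-n$. The
fibration and the sections are determined, up to isomorphism, by the
ordered list of vanishing cycles in the fiber with $k$ marked points.
When $n=1$, blowing down the sections gives a Lefschetz pencil. For
these standard facts see \cite{ekkos}, \cite[Chapter~8]{gs} and
\cite[Section~2.2]{hh2}. The result of \cite{ko} is the following, the
cases $k\leq3$ having been known before.

\begin{theorem}
For $1\leq k\leq9$ there are twelve explicit nonseparating curves on
the $k$-holed torus whose right-handed Dehn twists satisfy
$$t_1\cdots t_{12}=\d_1\cdots\d_k \quad\text{in }\Gamma_{1,k}.$$
This relation defines a Lefschetz pencil on $\cp\#(9-k)\cpb$ with $k$
base points and twelve singular fibers. For each $n\geq1$, its $n$-th
power defines the elliptic fibration $E(n)\to S^2$ with $k$ disjoint
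sections of self-intersection $-n$, which can be located in an
explicit Kirby diagram.
\end{theorem}

The proof in \cite{ko} adds one hole at a time. It makes eight lantern
substitutions, relabeling the curves and rearranging the word as it
goes. Hamada \cite{ha} simplified the resulting expressions. Hamada
and Hayano \cite{hh2} computed the monodromy of a generic pencil of
cubics by the braid monodromy technique of Moishezon and Teicher, and
matched it with the relation of \cite{ko}.

Our proof needs no lantern relation and no induction. One use of the
braid relation writes the boundary twist of the one-holed torus as a
product of four cubes of Dehn twists. In the nine-fold covering
$\R^2/3\Z^2\to\R^2/\Z^2$, each cube lifts to three twists and the
boundary twist lifts to nine. This is the nine-holed relation.
Sections~\ref{lifting} and~\ref{relations} give the details, and
Section~\ref{sections} derives the statements about four-manifolds.

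The ingredients are not new. Lifting relations through coverings goes
back to Birman and Hilden \cite{bh}, and Hamada and Hayano \cite{hh1}
used unbranched coverings to find monodromies of pencils on the
four-torus. The word $(\a^3\b)^3$ is a familiar monodromy for $E(1)$,
and it occurs in \cite{ko}. Our covering is suggested by the classical
fact that the Hesse pencil is the universal elliptic curve with a
level three structure \cite{ad}. We have not found this derivation of
the nine-holed relation in the literature.

As in \cite{ko}, one letter stands for both a curve and its
right-handed twist, a bar denotes the inverse, and the rightmost
factor of a product acts first.

\section{Lifting Dehn twists to a covering}\label{lifting}

Let $p:\wt S\to S$ be an orientation-preserving finite unbranched
covering of compact connected oriented surfaces with nonempty
boundary. All diffeomorphisms in this section are the identity on the
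boundary. We say that $\wt f$ \emph{covers} $f$ if $p\wt f=fp$. This
property is preserved by composition. We need two observations.

\medskip
\noindent{\bf (A)} \emph{If $\wt f$ and $\wt g$ cover $f$ and $g$, and
$f=g$ in the mapping class group of $S$, then $\wt f=\wt g$ in the
mapping class group of $\wt S$.}

Indeed, lift an isotopy from $f$ to $g$, starting at $\wt f$. A
boundary point of $\wt S$ stays in one fiber of $p$, so it does not
move. The isotopy ends at a lift of $gp$ which agrees with $\wt g$ on
the boundary. By uniqueness of lifts, it ends at $\wt g$.

\medskip
\noindent{\bf (B)} \emph{If $c$ is a simple closed curve in $S$ and
all components $c_1,\ldots,c_r$ of $p^{-1}(c)$ map to $c$ with degree
$d$, then $c_1\cdots c_r$ covers $c^d$.}

Indeed, near $c_i$ the covering is
$(\R/d\Z)\times[0,1]\to(\R/\Z)\times[0,1]$. Let $\phi$ be a smooth
function rising from $0$ to $1$ and constant near the ends of $[0,1]$.
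The formula $(\theta,s)\mapsto(\theta+d\phi(s),s)$ defines a single
twist on the first annulus and the $d$-th power of a twist on the
second. Outside these annuli both maps are the identity.

\section{Relations on a flat torus with holes}\label{relations}

Give $\R^2$ its usual orientation, and remove the open disk of radius
$1/10$ around each point of $\Z^2$. The quotient by $\Z^2$ is a
one-holed torus $S$. The quotient by $3\Z^2$ is a nine-holed torus
$\wt S$, contained in $T=\R^2/3\Z^2$. Let $p:\wt S\to S$ be the
natural covering.

\subsection{One-holed torus}

Let $\a$ and $\b$ be the curves $y=\frac12$ and $x=\frac12$ on $S$,
and let $\d$ be parallel to the boundary. We start from the classical
relations
$$\a\b\a=\b\a\b,\qquad (\a\b)^6=\d$$
(see \cite[Propositions~3.11 and~4.12]{fm}, and the Appendix for the
second). The first gives
$$\a^3\b=\a\,(\a\,\a\b\a)\,\overline{\a}
=\a\,(\a\b)^2\,\overline{\a}.$$
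Since $\d$ is central, cubing gives $(\a^3\b)^3=\d$. With
$\a_j=\b^j\a\overline{\b}{}^{\,j}$, this reads
\begin{equation}\label{one}
\d=\a_0^3\,\a_1^3\,\a_2^3\,\b^3 .
\end{equation}
Here $\a_j$ is the twist along $\b^j(\a)$, a curve in the homology
class $(1,-j)$. On a one-holed torus the homology class determines a
nonseparating curve up to isotopy. So for $j=0,1,2$ we may take $\a_j$
to be the line $jx+y\equiv\frac12\pmod 1$. This line misses the hole,
its distance from $\Z^2$ being at least $1/(2\sqrt5)$.

\subsection{Nine-holed torus}

The preimages of $\a_j$ and $\b$ in $\wt S$ consist of the curves
$$\a_{ji}:\ jx+y\equiv i+\tfrac12 \pmod 3,\qquad
\b_i:\ x\equiv i+\tfrac12\pmod 3,$$
where $i=0,1,2$; see Figure~\ref{lines}. Each of these twelve curves
is nonseparating and maps to its image with degree three. The preimage
of $\d$ consists of the nine boundary-parallel curves
$\d_1,\ldots,\d_9$, each mapping with degree one.

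By (B), $\a_{j0}\a_{j1}\a_{j2}$ covers $\a_j^3$, $\b_0\b_1\b_2$ covers
$\b^3$, and $\d_1\cdots\d_9$ covers $\d$. Applying (A) to \eqref{one},
we obtain
\begin{equation}\label{nine}
\d_1\cdots\d_9=
(\a_{00}\a_{01}\a_{02})\,(\a_{10}\a_{11}\a_{12})\,
(\a_{20}\a_{21}\a_{22})\,(\b_0\b_1\b_2)
\end{equation}
in $\Gamma_{1,9}$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.88]
\foreach \jj in {0,1,2,3}{
 \begin{scope}[shift={(3.55*\jj,0)}]
  \begin{scope}
   \clip (-0.333,-0.333) rectangle (2.667,2.667);
   \foreach \ii/\sty in {0/solid,1/dashed,2/dotted}{
    \ifnum\jj<3
     \foreach \mm in {-3,0,3,6}{
      \draw[thick,\sty] (-1,\ii+\mm+0.5+\jj) -- (3,\ii+\mm+0.5-3*\jj);}
    \else
     \draw[thick,\sty] (\ii+0.5,-1) -- (\ii+0.5,3);
    \fi}
  \end{scope}
  \draw[gray] (-0.333,-0.333) rectangle (2.667,2.667);
  \foreach \xx in {0,1,2}{\foreach \yy in {0,1,2}{
   \draw (\xx,\yy) circle (0.1);}}
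 \end{scope}}
\node at (1.17,-0.8) {$\a_{0i}$};
\node at (4.72,-0.8) {$\a_{1i}$};
\node at (8.27,-0.8) {$\a_{2i}$};
\node at (11.82,-0.8) {$\b_i$};
\end{tikzpicture}
\caption{The twelve curves on the square $[-\frac13,\frac83]^2$ with
opposite sides identified. Solid, dashed and dotted lines correspond
to $i=0,1,2$. The curve $\d_{1+x+3y}$ surrounds the hole at $(x,y)$.}
\label{lines}
\end{center}
\end{figure}

\subsection{Fewer holes}

Filling in the last $9-k$ holes with disks induces a homomorphism
$\Gamma_{1,9}\to\Gamma_{1,k}$ which kills $\d_{k+1},\ldots,\d_9$. The
twelve curves remain nonseparating. Thus \eqref{nine} becomes
$$\d_1\cdots\d_k=t_1\cdots t_{12}\quad\text{in }\Gamma_{1,k},$$
with the same twelve lines for every $k$. This proves the first
assertion of the theorem.

\section{The elliptic fibrations and their sections}\label{sections}

The boundary twists commute, so
$(t_1\cdots t_{12})^n=\d_1^n\cdots\d_k^n$ for every $n\geq1$. We
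therefore have an elliptic Lefschetz fibration $X_n\to S^2$ with $12n$
singular fibers and $k$ disjoint sections of self-intersection $-n$.
It remains to draw the sections and to name the manifolds.

\subsection{Kirby diagram}

We use the usual handle decomposition of a Lefschetz fibration
\cite[Section~8.2]{gs}, as is done in \cite{ko}. Draw $T\times D^2$
with two $1$-handles, which identify the opposite sides of the square
in Figure~\ref{lines}, and a $0$-framed $2$-handle running around the
corners. Parallel copies of the square represent fibers over
$\partial D^2$. Stack the four panels of Figure~\ref{lines} in
successive fibers, in the order in which they act (from right to
left), and repeat the stack $n$ times. Attach a $2$-handle along each
of the $12n$ curves, with framing $-1$ relative to its fiber. The
result is the part $M$ of $X_n$ that lies over a disk containing all
the critical values.

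Let $z$ be the center of one of the $k$ holes. The circle
$s_z=\{z\}\times\partial D^2$ is the meridian of the $0$-framed handle
that pierces every panel at $z$. It misses all the attaching regions,
and it bounds the disk $\{z\}\times D^2$ in $M$. Our relation
identifies $\partial M$ with $T\times S^1$ so that each $s_z$ becomes
$\{z\}\times S^1$. Gluing in a second copy of $T\times D^2$ by this
identification gives $X_n$, and $s_z$ bounds a second disk
$\{z\}\times D^2$ there. The union of the two disks is the section
through $z$. In the diagram, this last gluing adds a $2$-handle along
one of the $s_z$ with framing $-n$, two $3$-handles and a $4$-handle.

\subsection{The total spaces}

We show that \eqref{nine} is the monodromy of a pencil of plane
cubics. Consider the Hesse pencil
$$C_\lambda:\ X^3+Y^3+Z^3=3\lambda XYZ .$$
We use two classical facts \cite[Section~2]{ad}. First, the singular
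members are four triangles of lines, at $\lambda^3=1$ and
$\lambda=\infty$. Second, with $[1:-1:0]$ as origin, the nine base
points are the $3$-torsion points of every smooth member. A triangle
has three disjoint parallel vanishing cycles, so its monodromy on
$H_1$ is the cube of a right-handed twist.

We first find the monodromy on $H_1(C_2;\Z)$. For
$\lambda\neq0,\infty$, the substitution $W=\lambda Z$ shows that the
family is pulled back, under $\mu=\lambda^3$, from the family
$X^3+Y^3+\mu^{-1}W^3=3XYW$, which is smooth over
$\mathbb{C}-\{0,1\}$. Take $\mu=8$ as base point. Let $u$ be the
positive loop around $1$ reached along the real axis, and let $v$ be
the circle $|\mu|=8$ run clockwise. We compose loops from right to
left. The loops
$$u,\qquad vuv^{-1},\qquad v^2uv^{-2},\qquad v^3$$
lift to a standard system of loops in the $\lambda$-sphere, based at
$2$, around $1$, $e^{2\pi\sqrt{-1}/3}$, $e^{4\pi\sqrt{-1}/3}$ and
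$\infty$. Their product $(uv)^3$ lifts to a loop around $\lambda=0$.

Let $U$ and $V$ be the monodromies of $u$ and $v$ on homology. Then
$U=A^3$ and $V^3=B^3$, where $A$ and $B$ are the actions of
right-handed twists along nonseparating curves. Since $V$ commutes
with $B^3$, it is $\pm B^m$ for some $m$, and cubing shows that $V=B$.
As $C_0$ is smooth, $(A^3B)^3=1$. Let $r$ be the algebraic
intersection number of the two curves. If $r=0$, then $A^3B=B^4$ has
infinite order. If $|r|\geq2$, then $A^3B$ has trace $2-3r^2<-2$ and
again has infinite order. Hence $r=\pm1$. We may therefore identify
$C_2$ with $T$, as an oriented Lie group, so that the two curves are
horizontal and vertical, respectively. The four monodromies
$$A^3,\qquad BA^3B^{-1},\qquad B^2A^3B^{-2},\qquad B^3$$
are then the actions on $H_1(T;\Z)$ of the four brackets in
\eqref{nine}.

The same equalities hold in $\Gamma_1^9$, because both sides are
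represented by linear maps. On the side of the pencil, the isomorphism
$C_\lambda\cong H_1(C_\lambda;\R)/H_1(C_\lambda;\Z)$ gives a parallel
transport by group isomorphisms. It preserves the base points, which
correspond to the integer points of $T$. On the other side, after a
change of coordinates in $SL(2,\Z)$, each bracket has the form
$(x,y)\mapsto(x+\psi(y),y)$ with $\psi(0)=0$ and
$\psi(y+1)=\psi(y)+3$. Deforming $\psi(y)$ linearly to $3y$ is an
isotopy to a linear map, and it fixes the integer points.

A product of right-handed twists along disjoint essential curves
determines those curves up to isotopy \cite[Section~3.3]{fm}. So the
vanishing cycles of the four triangles are the twelve curves of
\eqref{nine}. A small generic perturbation of the pencil moves the
three nodes of each triangle into three nearby members, without
changing the vanishing cycles. Thus $X_1$, with its nine sections, is
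the blow-up $E(1)$ of a generic pencil of cubics, with its nine
exceptional curves.

Filling in holes only forgets sections. Blowing down the $k$ remaining
ones gives a Lefschetz pencil on $\cp\#(9-k)\cpb$ with $k$ base points
and twelve singular fibers. Finally, $X_n$ is the fiber sum of $n$
copies of $X_1=E(1)$, which is $E(n)$. This completes the proof of the
theorem.

\bigskip
\noindent{\bf Remark.} Hamada and Hayano \cite[Theorem~5.1]{hh2} show
that the nine-holed relation of \cite{ko} is Hurwitz equivalent to the
monodromy of a generic pencil of cubics. It is therefore Hurwitz
equivalent to \eqref{nine}. This comparison is not used above.

\section{Appendix}

For completeness we recall the standard proof of $(\a\b)^6=\d$; see
\cite[Section~9.4]{fm}. The surface $S$ is the double covering of a
disk branched at three points. The standard half-twists $\sigma_1$ and
$\sigma_2$ of the disk are covered by $\a$ and $\b$. The full twist
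$(\sigma_1\sigma_2)^3$ is the twist along the boundary of the disk,
and $\partial S$ covers that boundary with degree two. By the local
computation in (B), $\d$ covers the square of this boundary twist.
Isotopies fixing the branch points lift exactly as in (A), and hence
$(\a\b)^6=\d$.

\end{document}
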